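\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Cl}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\qn}{{\mathfrak q(n)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\lambda}
\newcommand{\ls}{{\lambda^\sharp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
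\newcommand{\wt}{\widetilde}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title[Mixed duality in arbitrary rank]
{Mixed Schur-Weyl-Sergeev duality \\ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\V$ be the natural representation of the queer Lie superalgebra $\qn$ and let $\W$ be its dual. Jung and Kang identified the supercentralizer of $\qn$ on $\T_{r,s}=\V^{\otimes r}\otimes\W^{\otimes s}$ with the walled Brauer superalgebra $B_{r,s}$ when $n\ge r+s$. We treat both sides of this duality for all $n,r,s$. We decompose $\T_{r,s}$ into indecomposable $B_{r,s}$-supermodules and compute the dimension of the space of homomorphisms between any two summands. Each of these spaces lies in the image of $U(\qn)$ or meets it trivially, and we decide which. As a consequence, the image of $U(\qn)$ consists exactly of the operators which extend to $B_{r+j,s+j}$-endomorphisms of $\T_{r+j,s+j}$ for $j=\lfloor n/2\rfloor$. No smaller $j$ works for all $r$ and $s$.
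\end{abstract}

\maketitle

\section*{Introduction}

The Schur-Weyl duality consists of two statements about $(\C^n)^{\otimes k}$. The symmetric group spans the centralizer of ${\rm GL}_n(\C)$, and ${\rm GL}_n(\C)$ spans the centralizer of the symmetric group. On mixed tensor space, the symmetric group is replaced by the walled Brauer algebra \cite{Ko,Tu,BCHLLS}, and both statements remain true in every rank, even over an arbitrary ground ring \cite{DDS}.

Sergeev \cite{Se} found the corresponding duality for the queer Lie superalgebra $\qn$ acting on the tensor powers of $\V=\C^{n|n}$. Put $\W=\V^*$ and $\T_{r,s}=\V^{\otimes r}\otimes\W^{\otimes s}$. Jung and Kang \cite{JK} introduced the \emph{walled Brauer superalgebra} $B_{r,s}$ together with a surjection
$$\Psi_{r,s}:B_{r,s}\longrightarrow\End_\qn(\T_{r,s}).$$
Their main theorem says that it is an isomorphism when $n\ge r+s$. Brundan, Comes and Kujawa \cite{BCK} assembled these maps into a full monoidal functor. Its kernel is generated by a staircase symmetrizer \cite{BK}, so $\Psi_{r,s}$ is injective exactly when $r+s<(n+1)(n+2)/2$. More recently, Nehme \cite{Ne} used Schur-Weyl duality to describe the projective $\qn$-supermodules by means of an arc algebra.

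These results concern the first half of the duality. The second half compares
$$S_{r,s}=\text{the image of }U(\qn)\text{ in }\End_\C(\T_{r,s})
\qquad\text{with}\qquad C_{r,s}=\End_{B_{r,s}}(\T_{r,s}).$$
It does not follow from the first half, because $\T_{r,s}$ is not completely reducible. For $\mathfrak{gl}(m|n)$, the two analogous algebras are known to agree in restricted ranges (see, for example, \cite{Co,Ri}). For $\qn$ they differ in general, and the problem is to compute $C_{r,s}$.

In this paper, we describe both supercentralizers with no restriction on $n,r,s$. Our results are the following.
\begin{enumerate}
\item For primitive idempotents $e,f\in B_{r,s}$, the map $\Psi_{r,s}$ is either injective or zero on $fB_{r,s}e$, according to an explicit bound on $n$.
\item The primitive idempotents $\eps_\xi$ of $S_{r,s}$ remain primitive in $C_{r,s}$, and inequivalent ones remain inequivalent. Thus the indecomposable $B_{r,s}$-summands of $\T_{r,s}$ correspond bijectively to its $\qn$-composition factors $L(\xi)$.
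\item The dimension of $\eps_\eta C_{r,s}\eps_\xi$ is given by counting those orientations of a planar diagram whose size lies in an explicit interval. This space is contained in $S_{r,s}$ or meets it trivially, according as the interval is infinite or finite.
\item For $j\ge\lfloor n/2\rfloor$, the image of the restriction map $C_{r+j,s+j}\to C_{r,s}$ is exactly $S_{r,s}$. The bound $\lfloor n/2\rfloor$ is optimal for every $n$.
\end{enumerate}
Statements (1)--(3) form Theorem \ref{th:main}, and (4) is Theorem \ref{th:stable}. We describe $C_{r,s}$ component by component and do not give generators and relations for it.

Our tools are translation functors and cup diagrams, which we use in the way Brundan and Stroppel \cite{BSt} and Comes and Wilson \cite{CW} did for $\mathfrak{gl}(m|n)$. For such tools in type $Q$, see \cite{GS,BSa} and especially \cite{Ne}. We claim no novelty for the diagram calculus, and (1) is the queer counterpart of results in \cite{BSt}. We include the proofs because we need to keep track of certain filtrations. The main new ingredient is Proposition \ref{prop:key}, from which (2)--(4) follow.

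The plan of the paper is as follows. Section 1 collects the basic facts on walled Brauer superalgebras and translation functors. In Section 2, we describe the indecomposable objects by cup diagrams. In Section 3, we pass to $\qn$ and identify the projective supermodules. Section 4 contains the key computation. The main theorem is proved in Section 5 and the stable double centralizer theorem in Section 6.

\section{The walled Brauer superalgebras}

We work over $\C$ and refer to \cite{Kl} for superalgebras. Homomorphisms may be even or odd, idempotents are even, and an object is not distinguished from its parity shift. A \emph{multiple} of an object is a direct sum of a positive number of copies of it.

Let $\A$ be the additive and idempotent completion of the oriented Brauer-Clifford supercategory \cite{BCK}. We write $\A(X,Y)$ for its morphism spaces and $\one$ for its unit object. If $X$ and $Y$ are words in $\up$ and $\down$, then $\A(X,Y)$ has a basis of oriented Brauer diagrams without loops and with at most one odd mark $c$ on each strand. Put $T_{r,s}=\up^r\down^s$. Then $B_{r,s}:=\End(T_{r,s})$ is the walled Brauer superalgebra of \cite{JK}, written so that it acts on the left. By \cite{JK,BCK}, there is a \emph{full} monoidal functor $X\mapsto\ol X$ from $\A$ to $\qn$-supermodules with $\ol\up=\V$ and $\ol\down=\W$. It induces $\Psi_{r,s}$. Its kernel is a tensor ideal, which we denote by $\K_n$.

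A \emph{weight} is a pair $\nu=(\nu^+,\nu^-)$ of strict partitions. Its \emph{degree} is $|\nu^+|-|\nu^-|$, and its \emph{size} is $|\nu|:=|\nu^+|$. Let $\ell(\nu)$ be the total number of parts, and put $d_\nu=1$ or $2$ according as $\ell(\nu)$ is even or odd. The degree of $T_{r,s}$ is $r-s$. There are no nonzero morphisms between objects of different degrees.

Let $\A_{\le t}$ be the ideal spanned by the morphisms which factor through words with at most $t$ letters $\up$. The quotient of $B_{a,b}$ by $\A_{\le a-1}$ is the tensor product $Ser_a\otimes Ser_b$ of Sergeev superalgebras. It is semisimple. Its simple supermodules are indexed by the weights $\nu$ with $|\nu^+|=a$ and $|\nu^-|=b$, and their endomorphism superalgebras $D_\nu$ have dimension $d_\nu$ \cite{Se}. Lifting a primitive idempotent, we obtain an indecomposable summand $R_\nu$ of $T_{a,b}$. Every indecomposable object is isomorphic to exactly one $R_\nu$, as one sees by considering the shortest word of which it is a summand. We abbreviate $\A(R_\la,R_\mu)$ to $\A(\la,\mu)$, and similarly for ideals.

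Define
$$\Delta_\nu(X)=(\A/\A_{\le|\nu|-1})(R_\nu,X),\qquad
\nabla_\nu(X)=(\A/\A_{\le|\nu|-1})(X,R_\nu).$$
Cutting diagrams along their through strands, we see that composition induces an isomorphism
\begin{equation}\label{eq:layers}
\bigoplus_{|\nu|=t}\Delta_\nu(Y)\otimes_{D_\nu}\nabla_\nu(X)\ \cong\ \A_{\le t}(X,Y)/\A_{\le t-1}(X,Y).
\end{equation}

Reflect diagrams in a horizontal line, reverse their orientation, and multiply each mark by $\sqrt{-1}$. This gives a contravariant autoequivalence of $\A$, which we call the \emph{reflection}. It fixes the words and the Jucys-Murphy elements, and hence every $R_\nu$. Therefore $\Delta_\nu(X)$ and $\nabla_\nu(X)$ have the same rank $(X:\nu)$ over $D_\nu$. We call the formal sum $[X]=\sum_\nu(X:\nu)\,\nu$ the \emph{class} of $X$. Since $[R_\nu]$ is $\nu$ plus weights of smaller size, the class of an object determines its indecomposable summands. By \eqref{eq:layers},
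\begin{equation}\label{eq:form}
\dim\A(X,Y)=\sum_\nu d_\nu\,(X:\nu)(Y:\nu).
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $\wt T=\bigoplus_{j=0}^{\min(r,s)}T_{r-j,s-j}$ and $\wt B=\End(\wt T)$. If $X$ and $Y$ have degree $r-s$, then composition induces an isomorphism
$$\A(\wt T,Y)\otimes_{\wt B}\A(X,\wt T)\cong\A_{\le r}(X,Y).$$
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are words. Consider $u\otimes v$ for diagrams $u$ and $v$. A cap of $u$ or a cup of $v$ can be moved across the tensor sign, and this shortens the middle word. So the left-hand side is spanned by those $u\otimes v$ in which $u$ has no caps and $v$ has no cups. Up to moving permutations and marks across the tensor sign, these correspond bijectively to the basis diagrams of $\A_{\le r}(X,Y)$.
\end{proof}

We now recall the translation functors. By \cite{BCK}, the functor $\up\otimes-$ on $\A$ has an even natural endomorphism $x$. On $\up\otimes T_{a,b}$, it is the last Jucys-Murphy element of $Ser_{a+1}$ modulo $\A_{\le a}$. Together with the marks and the crossing $\sigma$, it satisfies the relations of the degenerate affine Sergeev superalgebra. In particular $cx=-xc$, and on $\up\up\otimes-$ we have
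\begin{equation}\label{eq:affine}
\sigma x_1-x_2\sigma=\pm1\pm c_1c_2,
\end{equation}
with signs that depend on conventions and will not matter. There is also an even intertwiner $\Phi$ (see \cite[Chapter 14]{Kl}) such that
\begin{equation}\label{eq:intertwiner}
\Phi x_1=x_2\Phi,\qquad \Phi x_2=x_1\Phi,\qquad \Phi^2=2(x_1^2+x_2^2)-(x_1^2-x_2^2)^2.
\end{equation}
For $i\ge0$, let $F_i$ be the summand of $\up\otimes-$ on which $y:=x-\sqrt{i(i+1)}$ is nilpotent. It has a left adjoint and a right adjoint, both summands of $\down\otimes-$. By \eqref{eq:form}, they have the same effect on classes. We write $E_i$ for whichever is needed.

Define linear operators on classes by $f_i\nu=m\sum\nu'$. Here $\nu'$ runs over the weights obtained from $\nu$ by raising a part $i$ of $\nu^+$ to $i+1$ or by lowering a part $i+1$ of $\nu^-$ to $i$. For $i=0$, this means inserting or deleting a part $1$. The coefficient is $m=1$ for $i\ge1$ and $m=d_\nu$ for $i=0$. Define $e_i$ in the same way with $\nu^+$ and $\nu^-$ exchanged.

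\begin{lemma}\label{lem:translation}
We have $[F_iX]=f_i[X]$ and $[E_iX]=e_i[X]$. The functors $\up\otimes-$ and $\down\otimes-$ are direct sums of copies of the $F_i$ and of the $E_i$, respectively.
\end{lemma}

\begin{proof}
Let $N_{a,b}(X)=(\A/\A_{\le a-1})(T_{a,b},X)$. It is a supermodule over $Ser_a\otimes Ser_b$, whose multiplicities are the numbers $(X:\nu)$. In a diagram from $T_{a,b}$ to $\up\otimes X$, the new vertex lies either on a cup or on a through strand. Bending the cup down in the first case, we obtain an exact sequence, natural in $X$,
$$0\to\operatorname{Res}N_{a,b+1}(X)\to N_{a,b}(\up\otimes X)\to\operatorname{Ind}N_{a-1,b}(X)\to0.$$
By naturality, $x$ acts on the quotient through the last Jucys-Murphy element of $Ser_a$. It acts on the submodule through its mate, which modulo lower terms is the last Jucys-Murphy element of $Ser_{b+1}$ up to sign.

Now apply the branching rule for Sergeev superalgebras \cite{Kl}. When a part changes between $i$ and $i+1$, the eigenvalues are $\pm\sqrt{i(i+1)}$. For $i\ge1$ each sign contributes one copy of the new simple supermodule, and for $i=0$ there are $d_\nu$ copies. This gives the formula for $F_i$ and shows that $x$ has no other eigenvalues. The mark $c$ exchanges the two signs. The assertions on $E_i$ follow by adjunction and \eqref{eq:form}.
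\end{proof}

\section{Diagrammatic description of the indecomposable objects}

In this section, we compute the classes $[R_\la]$. Draw vertices $1,2,\ldots$ on the horizontal axis of the right half-plane. We call the vertical line through $0$ the \emph{boundary}, and the interval between $j-1$ and $j$ the \emph{gap} $j$.

A weight $\nu$ labels the vertex $a$ by $\times$, $>$, $<$ or $\circ$ according as $a$ is a part of both $\nu^+$ and $\nu^-$, of $\nu^+$ only, of $\nu^-$ only, or of neither. The vertices labeled $\circ$ or $\times$ are \emph{free}. A \emph{block} is the set of all weights with given positions of $>$ and $<$. The number $d_\nu$ is constant on a block. Put
$$h_\nu(j)=\#\{\text{parts of }\nu^+\text{ which are}\ \ge j\},\qquad\text{so that}\qquad|\nu|=\sum_{j\ge1}h_\nu(j).$$
We order each block by declaring $\nu\le\mu$ if $h_\nu(j)\le h_\mu(j)$ for all $j$.

\begin{definition}
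The \emph{cup diagram} $\ul\la$ is drawn below the axis as follows. Going from left to right, join each $\times$ by a \emph{cup} to the nearest unused $\circ$ on its left. If there is none, join it to the boundary by a \emph{half-cup}. Finally, draw a \emph{ray} going down to infinity from each unused $\circ$. Cups and half-cups are called \emph{arcs}.

A weight $\nu$ in the block of $\la$ is an \emph{orientation} of $\ul\la$ if it labels the ends of each cup differently and labels each ray by $\circ$. Let $O(\la)$ be the set of orientations, and put $b_\la=\sum_{\nu\in O(\la)}\nu$.
\end{definition}

Every crossingless diagram of this kind on the free vertices, with finitely many arcs, is $\ul\la$ for a unique $\la$ in the block. The orientations are obtained from $\la$ by reversing the labels on some of the arcs. Reversing an arc lowers $h$ by one on the gaps under which it passes. So $\la$ is the largest element of $O(\la)$. The smallest element, denoted by $\la^\flat$, is obtained by reversing all arcs.

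On a given block, $f_i$ is zero or has one of three forms. We display the labels at $i,i+1$, or at $1$ if $i=0$, and omit the factor $m$.
\begin{enumerate}
\item \emph{Shift.} Here $i\ge1$, one of the two vertices is free, and the other is a $>$ at $i$ or a $<$ at $i+1$. The two labels are exchanged.
\item \emph{Creation.} We have ${>}{<}\mapsto{\circ}{\times}+{\times}{\circ}$, or ${<}\mapsto{\times}+{\circ}$ if $i=0$.
\item \emph{Contraction.} We have ${\circ}{\times},\,{\times}{\circ}\mapsto{<}{>}$ and ${\circ}{\circ},\,{\times}{\times}\mapsto0$, or ${\circ},\,{\times}\mapsto{>}$ if $i=0$.
\end{enumerate}
The same holds for $e_i$ with $>$ and $<$ exchanged. In particular, these operators map blocks into blocks. Every $R_\la$ is a summand of an object obtained from $\one$ by translation functors, so $[R_\la]$ is supported in one block. Hence $\A$ is the direct sum of the corresponding subcategories.

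It also follows that $f_ib_\la$ and $e_ib_\la$ are zero or positive multiples of some $b_\mu$. A shift moves the end of a strand. A creation inserts a cup at $i,i+1$, or a half-cup at $1$. A contraction joins $i$ to $i+1$, or joins $1$ to the boundary. If this connects two rays, the result is zero. If it produces any other component which no longer ends at a vertex, that component is discarded and contributes a positive factor.

For the next lemma, put $\Cl=\C$ if $i\ge1$ and $\Cl=\C\oplus\C c$ if $i=0$. Then $\Cl\oplus y\Cl$ is a superspace of dimension $2\dim\Cl$, whose elements act on the functor $F_i$.

\begin{lemma}\label{lem:creation}\hfill

{\rm(a)} If $f_i$ is a shift on a block, then $F_i$ is an equivalence from this block onto another block.

{\rm(b)} If $f_i$ is a creation on the block of $X$ and $Y$, then the map
$$(\Cl\oplus y\Cl)\otimes\A(X,Y)\longrightarrow\A(F_iX,F_iY),\qquad u\otimes g\longmapsto u\circ F_ig,$$
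is bijective.
\end{lemma}

\begin{proof}
(a) The operators $e_i$ and $f_i$ are mutually inverse on the two blocks. For indecomposable $Z$, the unit $Z\to E_iF_iZ\cong Z$ becomes a split monomorphism under $F_i$. So it is not nilpotent, and hence it is invertible. Thus $F_i$ is fully faithful, and it is essentially surjective because $f_ie_i=1$.

(b) Since $e_if_i=2\dim\Cl$ on the block, the two sides have the same dimension. To prove injectivity, we may replace $X$ and $Y$ by $Z=X\oplus Y$. Let $H$ be the supercentralizer of $F_i^2\End(Z)$ in $\End(F_i^2Z)$. It contains $y_1$, $y_2$ and the component $\sigma'$ of the crossing on $F_i^2Z$. If $i=0$, it also contains $c_1$ and $c_2$.

By \eqref{eq:affine}, the element $\sigma'y_1-y_2\sigma'$ equals $\pm1$ if $i\ge1$ and $\pm1\pm c_1c_2$ if $i=0$. In both cases it is invertible. Since $y_1$ and $y_2$ are nilpotent, neither of them vanishes in a nonzero quotient of $H$. So the basis $\{u_k\}=\{1,y\}$ or $\{1,y,c,yc\}$, acting on the inner factor $F_i$, remains linearly independent in every simple quotient of $H$.

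Suppose that $\sum u_k\circ F_ig_k=0$ is a homogeneous relation, and let $G$ be the span of the $g_k$. Let $N$ be the $H$-subbimodule of $H\otimes G$ generated by $\sum u_k\otimes g_k$. It maps to zero in $\End(F_i^2Z)$. Every linear endomorphism of a simple superalgebra over $\C$ is a combination of two-sided multiplications, taken with the sign rule. Therefore $N$ maps onto $(H/\rad H)\otimes G$. By Nakayama's lemma, $N=H\otimes G$, and so $F_i^2g_k=0$.

By adjunction, $g_k$ then kills every morphism $E_i^2F_i^2Z\to Z$. But $e_i^2f_i^2$ is a positive scalar on the block, so $Z$ is a summand of $E_i^2F_i^2Z$. Hence $g_k=0$.
\end{proof}

Part (b) is an instance of the rank one relations in a categorical action (cf.\ \cite{BSa}). By (a), we may exchange a free vertex with an adjacent non-free vertex by applying an equivalence $F_i$ or its inverse. We do so whenever we say ``after shifts''.

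\begin{prop}\label{prop:class}
For every weight $\la$, we have $[R_\la]=b_\la$.
\end{prop}

\begin{proof}
We use induction on the number of arcs. If there are none, then $\la$ is the only weight of smallest size in its block, and the assertion is clear. Otherwise, consider the arc at the first $\times$. The assertion is invariant under shifts, so we may assume that this arc is a cup at $i,i+1$ or a half-cup at $1$. Then $b_\la$ is proportional to $f_ib_{\la'}=[F_iR_{\la'}]$ for a creation $f_i$.

By Lemma \ref{lem:creation}(b), $y$ and $F_i\rad\End(R_{\la'})$ generate a nilpotent ideal of $\End(F_iR_{\la'})$. The quotient is an image of the simple superalgebra $\Cl\otimes D_{\la'}$. So $F_iR_{\la'}$ is a multiple of one indecomposable object. Its class is proportional to $b_\la$, so this object is $R_\la$, and $[R_\la]=b_\la$.
\end{proof}

Thus $F_iR_\la$ and $E_iR_\la$ are zero or multiples of the object $R_\mu$ given by the rule above.

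Lift $D_\nu$ to a subalgebra of $\End(R_\nu)$. Lift $\Delta_\nu(Y)$ and $\nabla_\nu(X)$ to $D_\nu$-submodules of $\A(R_\nu,Y)$ and $\A(X,R_\nu)$, and let $\A^\nu(X,Y)$ be the span of the products of these lifts. By \eqref{eq:layers},
$$\A(X,Y)=\bigoplus_\nu\A^\nu(X,Y),\qquad\dim\A^\nu(X,Y)=d_\nu(X:\nu)(Y:\nu).$$
A morphism which factors through $R_\eta$ lies in $\bigoplus_{\nu\le\eta}\A^\nu$. Indeed, each of its two factors is an element of the chosen lift plus morphisms which factor through objects $R_\nu$ with $\nu\in O(\eta)\setminus\{\eta\}$, so this follows by induction on $|\eta|$.

Let $\I^j_m$ be the ideal spanned by the morphisms which factor through some $R_\eta$ with $h_\eta(j)\le m$. We conclude that
\begin{equation}\label{eq:ideals}
\I^j_m=\bigoplus_{h_\nu(j)\le m}\A^\nu,\qquad\A_{\le t}=\bigoplus_{|\nu|\le t}\A^\nu.
\end{equation}
The operators $e_i$ and $f_i$ do not change $h_\nu(j)$ when $j\ne i+1$. Hence, \emph{for $j\ne i+1$, the functors $E_i,F_i$ and their adjunction isomorphisms preserve $\I^j_m$.}

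\section{The supercentralizer of $\qn$}

In this section, we describe $\K_n$ and the projective $\qn$-supermodules. Put $O(\la,\mu)=O(\la)\cap O(\mu)$, so that
\begin{equation}\label{eq:dim}
\dim\A(\la,\mu)=d_\la\,\#O(\la,\mu).
\end{equation}
For $\la$ and $\mu$ in the same block, let $\ul\la\ol\mu$ be the diagram formed by $\ul\la$ below the axis and the mirror image of $\ul\mu$ above it. The labels of a common orientation alternate along each component. So $O(\la,\mu)$ is empty exactly when some component joins two lower rays or two upper rays. Otherwise, a component containing a ray has one orientation, and every other component has two.

\begin{definition}
Let $\kappa(\la)$ be the number of vertices, free or not, which carry no ray of $\ul\la$. If $O(\la,\mu)\neq\emptyset$, we define
$$\rk(\la,\mu)=\kappa(\la)+\#\{\text{lower rays joined to the boundary in }\ul\la\ol\mu\}.$$
\end{definition}

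A component which joins a lower ray to an upper ray is a \emph{through line}. For large $M$, the number of through lines on the vertices $1,\dots,M$ is $M-\rk(\la,\mu)$. In particular, $\rk(\la,\mu)=\rk(\mu,\la)$.

\begin{theorem}\label{th:rank}
Let $n\ge0$ and $O(\la,\mu)\ne\emptyset$. Then $\K_n(\la,\mu)=0$ if $\rk(\la,\mu)\le n$, and $\K_n(\la,\mu)=\A(\la,\mu)$ otherwise. In particular, $\ol R_\la\ne0$ if and only if $\kappa(\la)\le n$.
\end{theorem}

\begin{proof}
A multiple of $R_\la$ is obtained from $\one$ by a sequence of translation functors, and we use induction on its length. Suppose that $\theta R_{\la'}$ is a multiple of $R_\la$, where $\theta$ is $E_i$ or $F_i$. Its right adjoint $\theta^*$ sends $R_\mu$ to a multiple of some $R_{\mu'}$. The isomorphism $\A(\theta R_{\la'},R_\mu)\cong\A(R_{\la'},\theta^*R_\mu)$ preserves the tensor ideal $\K_n$.

Both $\ul\la\ol\mu$ and $\ul{\la'}\ol{\mu'}$ come from the picture in which the shift, creation or contraction is drawn between $\ul{\la'}$ and $\ol\mu$. Only components other than through lines are discarded. So $\rk(\la,\mu)=\rk(\la',\mu')$, and we are reduced to $R_\la=\one$.

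In this case $\ul\mu$ has no cups. Thus $\mu=(\delta,\delta)$ with $\delta=(k,k-1,\dots,1)$, and the rank is $k$. The object $R_\mu$ is a summand of $Z\otimes Z^*$ for $Z=R_{(\delta,\emptyset)}$. The space $\A(\one,Z\otimes Z^*)\cong\End(Z)$ is a division superalgebra. So it lies in $\K_n$ if $\ol Z=0$ and meets $\K_n$ trivially otherwise. By Sergeev's theorem \cite{Se}, $\ol Z=0$ if and only if $k>n$.
\end{proof}

\begin{lemma}\label{lem:orientation}
If $\nu\in O(\la)$, then $\rk(\la,\nu)=\kappa(\la)$.
\end{lemma}

\begin{proof}
Label $\ul\la\ol\nu$ by $\nu$, and follow the line starting from a lower ray at a vertex $p$. Above a vertex labeled $\circ$, there is either a ray or a cap leading to a $\times$ further right. Below a $\times$ to the right of $p$, there is a cup leading to a $\circ$ to the right of $p$. So the line never reaches the boundary.
\end{proof}

From now on, $n\ge1$. We use the following standard facts on finite dimensional supermodules over the supergroup $Q(n)$ \cite{Pe,Br,Sg}. The simple ones are the $L(\xi)$ with $\ell(\xi)\le n$. The highest weight of $L(\xi)$ has positive entries $\xi^+$ and negative entries $-\xi^-$, and $\dim\End L(\xi)=d_\xi$. Each $L(\xi)$ has a projective cover $P(\xi)$, and the projective objects coincide with the injective ones.

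For $\ell(\xi)\le n$, there is a unique weight $\widehat\xi$ with $\kappa(\widehat\xi)=n$ and $\widehat\xi^{\,\flat}=\xi$. To draw its cup diagram, go from right to left and join each $\times$ of $\xi$ to the nearest unused $\circ$ on its \emph{right}. Then attach half-cups to the first $n-\ell(\xi)$ unused $\circ$'s, and rays to the others.

\begin{prop}\label{prop:projective}
The supermodule $\ol R_{\widehat\xi}$ is both the projective cover and the injective hull of $L(\xi)$.
\end{prop}

\begin{proof}
Let $P$ be an indecomposable projective supermodule. Since $\V$ is faithful, $P$ is a subquotient of some $\ol X$. Being projective and injective, it is a summand of $\ol X$. Take $Z=R_{(\delta,\emptyset)}$ with $\delta=(n,\dots,1)$. Then $P$ is a quotient, hence a summand, of the image of $X\otimes Z\otimes Z^*$. By fullness, each $\ol R_\la$ is indecomposable or zero. So $P\cong\ol R_\la$ for a summand $R_\la$ of $X\otimes Z\otimes Z^*$. This object vanishes for $\mathfrak q(n-1)$, and so $\kappa(\la)=n$.

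Let $L(\xi)$ be the head or the socle of $P$. It remains to show that $\xi=\la^\flat$. The highest weight of $L(\xi)$ does not occur in $\ol R_\nu$ when $|\nu|<|\xi|$. It is the highest weight of the image of $R_{(\xi^+,\emptyset)}\otimes R_{(\emptyset,\xi^-)}$, and this object is a sum of copies of $R_\xi$ and of objects of smaller size. So $L(\xi)$ is a composition factor of $\ol R_\xi$. It follows that $O(\la,\xi)\ne\emptyset$, and hence $\la^\flat\le\xi$.

On the other hand, Theorem \ref{th:rank} and Lemma \ref{lem:orientation} give nonzero maps in both directions between $P$ and $\ol R_{\la^\flat}$. So $L(\xi)$ is a composition factor of $\ol R_{\la^\flat}$, and $|\xi|\le|\la^\flat|$.
\end{proof}

\section{Morphisms which factor through the kernel}

In this section, we find all morphisms $R_\la\to R_\mu$ which are sums of composites through objects of size at most $r$ with first factor in $\K_{\kappa(\la)}$.

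\begin{definition}
Suppose that $O(\la,\mu)\ne\emptyset$. If no lower ray of $\ul\la\ol\mu$ is joined to the boundary, we put $a(\la,\mu)=\infty$. Otherwise, by planarity, the first lower ray is joined to the boundary by a line $\Gamma$. If $p_1<\dots<p_k$ are the vertices on $\Gamma$, we put
$$a(\la,\mu)=p_k-p_{k-1}+p_{k-2}-\cdots\pm p_1.$$
\end{definition}

Suppose that $a(\la,\mu)<\infty$. Let $\chi(j)\in\{0,1\}$ be the parity of the number of vertices $p\ge j$ on $\Gamma$. Then $\chi(j)=1$ exactly when the gap $j$ lies in the lower left region cut off by $\Gamma$, and $a(\la,\mu)=\sum_j\chi(j)$.

Let $\ls$ be the weight whose diagram is obtained from $\ul\la$ by turning the first ray into a half-cup. Thus $\kappa(\ls)=\kappa(\la)+1$. For $\nu\in O(\la,\mu)$, let $\nu^\Gamma$ be obtained by reversing all labels on $\Gamma$. If we follow $\Gamma$ from the boundary to the ray, we cross the axis downwards at each $\circ$ and upwards at each $\times$. So the labels of $\nu$ at $p_k,p_{k-1},\dots$ are $\circ,\times,\dots$ alternately. Therefore
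\begin{equation}\label{eq:reverse}
O(\ls,\mu)=\{\nu,\nu^\Gamma\mid\nu\in O(\la,\mu)\},\quad h_{\nu^\Gamma}=h_\nu+\chi,\quad|\nu^\Gamma|=|\nu|+a(\la,\mu).
\end{equation}
A composite $R_\la\to R_\ls\to R_\nu$ lies in $\K_{\kappa(\la)}$. If $\nu\in O(\la)$, it is zero by Theorem \ref{th:rank} and Lemma \ref{lem:orientation}. Hence
\begin{equation}\label{eq:kill}
\A^\nu(\ls,\mu)\circ\A(\la,\ls)=0\qquad\text{for }\nu\in O(\la,\mu).
\end{equation}

To handle the spaces $\A^{\nu^\Gamma}$, we first refine Lemma \ref{lem:creation}(b).

\begin{lemma}\label{lem:filtered}
If $f_i$ is a creation on the block of $X$ and $Y$, then
$$\I^j_m(F_iX,F_iY)=\Cl\,F_i\big(\I^j_{m-\delta_{j,i+1}}(X,Y)\big)\oplus y\,\Cl\,F_i\big(\I^j_m(X,Y)\big).$$
\end{lemma}

\begin{proof}
A creation replaces $\nu$ by two weights, whose functions $h$ are $h_\nu(j)+\delta_{j,i+1}$ and $h_\nu(j)$. By \eqref{eq:ideals} and Lemma \ref{lem:creation}(b), the two sides therefore have the same dimension. The object $F_iR_\eta$ is a multiple of $R_{\wt\eta}$, where $h_{\wt\eta}(j)=h_\eta(j)+\delta_{j,i+1}$. Since $y$ is natural, the inclusion $\supseteq$ follows once we show that
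\begin{equation}\label{eq:dot}
\text{the endomorphism $y$ of $F_iR_\eta$ lies in }\I^{i+1}_{h_\eta(i+1)}.
\end{equation}

Let $|k-i|\ge2$. On $F_iF_k$, the element $\Phi^2$ of \eqref{eq:intertwiner} has the single eigenvalue $-((i-k)^2-1)((i+k+1)^2-1)\ne0$. So $\Phi$ gives an isomorphism $F_iF_k\cong F_kF_i$ which respects the action of $y$ on $F_i$. Moreover, $F_k$ preserves the ideals $\I^{i+1}_m$. Hence \eqref{eq:dot} is invariant under such shifts $F_k$ and their inverses, and is inherited under such creations $F_k$.

Suppose that $\ul\eta$ has a cup with both ends less than $i$, a cup with both ends greater than $i+1$, or a half-cup at a vertex less than $i$. After shifts on that side, an innermost such arc comes from a creation $F_k$ with $|k-i|\ge2$. In this case we are done by induction on the number of arcs.

Otherwise, every arc of $\ul{\wt\eta}$ passes under the gap $i+1$. So $h_\nu(i+1)\le h_\eta(i+1)$ for all $\nu\in O(\wt\eta)\setminus\{\wt\eta\}$. We saw in the proof of Proposition \ref{prop:class} that $y$ lies in the radical of $\End(F_iR_\eta)$, which is $\bigoplus_{\nu\ne\wt\eta}\A^\nu$. This proves \eqref{eq:dot}.
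\end{proof}

\begin{lemma}\label{lem:strict}
If $a(\la,\mu)<\infty$, then for all $j$ and $m$ we have
$$\I^j_m(\ls,\mu)\circ\A(\la,\ls)\subseteq\I^j_{m-\chi(j)}(\la,\mu).$$
\end{lemma}

\begin{proof}
The assertion does not change if the three objects are replaced by multiples. Gaps separated only by non-free vertices define the same filtration up to reindexing, so it is also invariant under shifts. We use induction on the total number of arcs of $\ul\la$ and $\ul\mu$. This number is positive, because $\Gamma$ reaches the boundary.

Let $p$ be the leftmost vertex labeled $\times$ by $\la$ or by $\mu$. After shifts, we may assume that the vertices $1,\dots,p$ are free. Put $i=p-1$. If one of the two weights has $\times$ at $p$, then it has a cup at $i,i+1$, or a half-cup at $1$ when $i=0$. This arc comes from a creation $F_i$.

\medskip
{\bf Case 1:} Both $\la$ and $\mu$ have $\times$ at $p$.

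Replace the three objects by $F_iR_{\la'}$, $F_iR_{\la'^\sharp}$ and $F_iR_{\mu'}$. The pair $(\la',\mu')$ has the same line $\Gamma$. By Lemma \ref{lem:creation}(b), a morphism between the first two objects is a sum of terms $F_i(\iota)\circ u$, where $u$ is an endomorphism of the source. So it suffices to consider $F_i(\iota)$. The assertion then follows from Lemma \ref{lem:filtered} and the induction hypothesis.

\medskip
{\bf Case 2:} We have $p=1$, and $\ul\la$ has a ray at $1$.

The only vertex on $\Gamma$ is $1$, so only $j=1$ needs an argument. Since $\ul\la$ has no half-cups, $h_\nu(1)$ has a constant value $m_0$ on $O(\la,\mu)$. For $m>m_0$, the right-hand side is all of $\A(\la,\mu)$. For $m\le m_0$, the left-hand side is zero by \eqref{eq:reverse} and \eqref{eq:kill}.

\medskip
{\bf Case 3:} Exactly one of $\la,\mu$ has $\times$ at $p$, and we are not in Case 2.

If it is $\mu$, replace $R_\mu$ by $F_iR_{\mu'}$. The vertex $p$ is then the left end of a cup in $\ul\la$, since otherwise two lower rays would be joined or we would be in Case 2. So the contraction removes no ray, and $E_iR_\la$ and $E_iR_\ls$ are multiples of $R_{\la'}$ and $R_{\la'^\sharp}$ for some $\la'$.

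If it is $\la$, replace $R_\la$ and $R_\ls$ by $F_iR_{\la'}$ and $F_iR_{\la'^\sharp}$. As in Case 1, it suffices to consider the morphisms $F_i(\iota)$. The object $E_iR_\mu$ is a multiple of some $R_{\mu'}$.

In both situations, $(\la',\mu')$ has fewer arcs, and its first lower ray is joined to the boundary. Its line has the same vertices as $\Gamma$, except that it may have lost the pair $i,i+1$, or the vertex $1$ if $i=0$. So $\chi(j)$ is unchanged for $j\ne p$. For these $j$, adjunction preserves $\I^j_m$, and the assertion follows by induction.

It remains to treat $j=p$. In the first situation consider $\ul\ls$, and in the second consider $\ul\mu$. At the vertex $p$, this diagram has either a ray or the left end of a cup with right end $q$. Put $j'=p+1$ or $j'=q+1$, respectively. Then $h_\nu(p)-h_\nu(j')$ is constant on $O(\ls,\mu)\supseteq O(\la,\mu)$. By \eqref{eq:reverse}, we have $\chi(p)=\chi(j')$. By \eqref{eq:ideals}, the assertion for $p$ is equivalent to the assertion for $j'$, which is already proved.
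\end{proof}

\begin{lemma}\label{lem:generate}
For each $\la$, there exist $k\ge1$ and a morphism $\iota:R_\la^{\oplus k}\to R_\ls^{\oplus k}$ such that every morphism $R_\la^{\oplus k}\to R_\mu$ with $a(\la,\mu)<\infty$ factors through $\iota$.
\end{lemma}

\begin{proof}
Suppose first that $\ul\la$ has no arcs. After shifts, its first ray is at $1$. Take $k=1$ and any nonzero homogeneous $\iota$. Since $\dim\A(\la,\ls)=\dim D_\ls$, we have $\A(\la,\ls)=D_\ls\,\iota$. If $a(\la,\mu)<\infty$, then $\ul\mu$ has a half-cup at $1$, so $R_\mu$ is a summand of some $F_0Z$. Every morphism $R_\la\to F_0Z$ factors through the unit $R_\la\to F_0E_0R_\la$. The target of the unit is a multiple of $R_\ls$, so the morphism factors through $\iota$.

In general, after shifts, $\la$ comes from some $\la'$ by a creation $F_i$. Apply $F_i$ to the morphism obtained for $\la'$. It multiplies the two multiplicities by the same number, and the assertion follows by adjunction.
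\end{proof}

We can now prove the key result.

\begin{prop}\label{prop:key}
Suppose that $\kappa(\la)=n$ and $O(\la,\mu)\ne\emptyset$. Then for every $r\ge0$,
$$\sum_{|\eta|\le r}\A(\eta,\mu)\circ\K_n(\la,\eta)=\A_{\le r-a(\la,\mu)}(\la,\mu),$$
where the right-hand side is zero if $a(\la,\mu)=\infty$.
\end{prop}

\begin{proof}
Put $a=a(\la,\mu)$. If $a=\infty$, then $\K_n(\la,\mu)=0$ by Theorem \ref{th:rank}, and we are done. Suppose that $a<\infty$, and take $\iota:X\to X^\sharp$ as in Lemma \ref{lem:generate}. It suffices to prove the equality with $X$ in place of $R_\la$.

Since $\ol{X^\sharp}=0$, Theorem \ref{th:rank} and Lemma \ref{lem:generate} give $\K_n(X,R_\eta)=\A(X^\sharp,R_\eta)\circ\iota$ for every $\eta$. So the left-hand side is $\A_{\le r}(X^\sharp,R_\mu)\circ\iota$. By \eqref{eq:reverse} and \eqref{eq:kill}, this equals
\begin{equation}\label{eq:image}
\sum_{\nu\in O(\la,\mu),\ |\nu|\le r-a}\A^{\nu^\Gamma}(X^\sharp,R_\mu)\circ\iota.
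\end{equation}
Applying Lemma \ref{lem:strict} for all $j$ and using \eqref{eq:ideals}, we see that the term indexed by $\nu$ lies in $\bigoplus_{\eta\le\nu}\A^\eta(X,R_\mu)$. Hence \eqref{eq:image} is contained in $\A_{\le r-a}(X,R_\mu)$.

By Lemma \ref{lem:generate} and \eqref{eq:kill}, composition with $\iota$ maps $\bigoplus_\nu\A^{\nu^\Gamma}(X^\sharp,R_\mu)$ onto $\A(X,R_\mu)$. Both spaces have dimension $k\,d_\la\,\#O(\la,\mu)$, so this map is injective. Therefore \eqref{eq:image} has dimension $k\,d_\la\,\#\{\nu\in O(\la,\mu)\mid|\nu|\le r-a\}$, which is the dimension of $\A_{\le r-a}(X,R_\mu)$.
\end{proof}

\section{The mixed Schur-Weyl-Sergeev duality in arbitrary rank}

Fix $n\ge1$ and $r,s\ge0$ with $r+s>0$. We drop the subscripts from $\T_{r,s}$, $B_{r,s}$, $S_{r,s}$ and $C_{r,s}$. Let $\wt T$ and $\wt B$ be as in Lemma \ref{lem:tensor}, and let $\wt\T$ be the image of $\wt T$.

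\begin{lemma}\label{lem:unit}
Restriction induces an isomorphism $\End_{\wt B}(\wt\T)\cong C$.
\end{lemma}

\begin{proof}
By the zigzag relation, every nonempty word $T_{r-j,s-j}$ is a summand of $T_{r,s}$. So a homogeneous $\phi\in C$ extends uniquely to the images of these words, compatibly with all morphisms between them. This settles the case $r\ne s$.

If $r=s$, let $u:\C\to\V\otimes\W$ and $v:\V\otimes\W\to\C$ be the cup and the cap. The map $\phi$ commutes with $uv$, where $u$ is injective and $v$ is surjective. So there is a unique $z\in\End(\C)$ with $\phi u=uz$ and $v\phi=zv$. Every morphism between $\one$ and a nonempty word factors through the cup or the cap, so $z$ gives the required extension.
\end{proof}

Each $\T_{r-j,s-j}$ embeds in $\T$. So, by the proof of Proposition \ref{prop:projective}, the composition factors of $\T$ are the $L(\xi)$ with $\xi$ in
$$\Lambda=\{\xi\mid\xi\text{ has degree }r-s,\ |\xi|\le r,\ \ell(\xi)\le n\}.$$
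Write $1\in S$ as a sum of orthogonal primitive idempotents. Exactly $m_\xi=\dim L(\xi)/d_\xi$ of them belong to $L(\xi)$, and we denote any one of these by $\eps_\xi$. If $O(\widehat\xi,\widehat\eta)\ne\emptyset$, we put
$$a_{\xi,\eta}=\min\{a(\widehat\xi,\widehat\eta),\,a(\widehat\eta,\widehat\xi)\}.$$
The two numbers on the right are both infinite if $\rk(\widehat\xi,\widehat\eta)=n$, and both finite otherwise. If $O(\widehat\xi,\widehat\eta)=\emptyset$, we put $a_{\xi,\eta}=\infty$.

Our main theorem is the following.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $r,s\ge0$ with $r+s>0$.

{\rm(a)} Let $e,f\in B$ be primitive idempotents with images $R_\la,R_\mu$. Then $fBe$ has dimension $d_\la\,\#O(\la,\mu)$. Suppose that it is nonzero. If $\rk(\la,\mu)\le n$, then $\Psi_{r,s}$ maps $fBe$ isomorphically onto $\Hom_\qn(e\T,f\T)$. Otherwise $\Hom_\qn(e\T,f\T)=0$.

{\rm(b)} For $\xi,\eta\in\Lambda$, we have
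$$\dim\eps_\eta C\eps_\xi=d_\xi\cdot\#\big\{\nu\in O(\widehat\xi,\widehat\eta)\ \big|\ r-a_{\xi,\eta}<|\nu|\le r\big\}.$$
If $a_{\xi,\eta}=\infty$, then $\eps_\eta S\eps_\xi=\eps_\eta C\eps_\xi$. If $a_{\xi,\eta}<\infty$, then $\eps_\eta S\eps_\xi=0$.

{\rm(c)} The $B$-supermodules $M(\xi)=\Hom_\qn(P(\xi),\T)$, for $\xi\in\Lambda$, are indecomposable and pairwise non-isomorphic, and
$$\T\cong\bigoplus_{\xi\in\Lambda}M(\xi)^{\oplus m_\xi}.$$
Moreover, $C=S+\rad C$.
\end{theorem}

\begin{proof}
(a) This follows from \eqref{eq:dim}, Theorem \ref{th:rank} and the surjectivity of $\Psi_{r,s}$.

(b) By Lemma \ref{lem:unit}, we may work with $\wt\T$ and $\wt B$. Put $\la=\widehat\xi$, $\mu=\widehat\eta$ and $\ol\A=\A/\K_n$. The largest quotient of $P(\xi)$ on which $U(\qn)$ acts through $S$ is $S\eps_\xi$. So Proposition \ref{prop:projective} and fullness give
$$\eps_\xi\wt\T\cong\Hom_\qn(P(\xi),\wt\T)=\ol\A(R_\la,\wt T).$$
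Under this identification, $\eps_\eta S\eps_\xi$ is the image of the map
$$\gamma:\Hom_\qn(P(\eta),P(\xi))\longrightarrow\eps_\eta C\eps_\xi$$
given by precomposition.

Since $\ol R_\mu$ is the injective hull of $L(\eta)$, there is an isomorphism
\begin{equation}\label{eq:nakayama}
\Hom_\qn(P(\eta),N)^*\cong\Hom_\qn(N,\ol R_\mu),
\end{equation}
natural in the $Q(n)$-supermodule $N$. Therefore
$$(\eps_\eta C\eps_\xi)^*\cong(\eps_\eta\wt\T)^*\otimes_{\wt B}\eps_\xi\wt\T\cong\ol\A(\wt T,R_\mu)\otimes_{\wt B}\ol\A(R_\la,\wt T).$$
By Lemma \ref{lem:tensor}, the last space is the quotient of $\A_{\le r}(\la,\mu)$ by
$$\A(\wt T,R_\mu)\circ\K_n(R_\la,\wt T)+\K_n(\wt T,R_\mu)\circ\A(R_\la,\wt T).$$
If $O(\la,\mu)=\emptyset$, everything vanishes. Otherwise, the first summand is $\A_{\le r-a(\la,\mu)}(\la,\mu)$ by Proposition \ref{prop:key}. The reflection preserves $\K_n$ by Theorem \ref{th:rank}, so the second summand is $\A_{\le r-a(\mu,\la)}(\la,\mu)$. We obtain
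\begin{equation}\label{eq:dual}
(\eps_\eta C\eps_\xi)^*\cong\A_{\le r}(\la,\mu)\big/\A_{\le r-a_{\xi,\eta}}(\la,\mu),
\end{equation}
and the dimension formula follows from \eqref{eq:ideals}.

By the naturality of \eqref{eq:nakayama}, the transpose of $\gamma$ is the obvious map from \eqref{eq:dual} to $\ol\A(\la,\mu)$. If $a_{\xi,\eta}=\infty$, then $\K_n(\la,\mu)=0$. So this map is injective and $\gamma$ is surjective. If $a_{\xi,\eta}<\infty$, then $\ol\A(\la,\mu)=0$, and so $\gamma=0$.

(c) As above, $\eps_\xi\T\cong M(\xi)$, which gives the decomposition. Since $a_{\xi,\xi}=\infty$, the superalgebra $\End_B(M(\xi))=\eps_\xi S\eps_\xi$ is local.

The space $\ol\A(\widehat\xi,\nu)$ is nonzero for $\nu=\xi$, and it is zero unless $\nu\ge\xi$. So the $\wt B$-supermodule $\eps_\xi\wt\T$ determines $\xi$. By Lemma \ref{lem:unit}, so does $M(\xi)$. Hence $\eps_\eta C\eps_\xi\subseteq\rad C$ for $\xi\ne\eta$, while the components with $\xi=\eta$ lie in $S$.
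\end{proof}

In particular, the codimension of $S$ in $C$ is
$$\sum_{\xi,\eta\in\Lambda,\ a_{\xi,\eta}<\infty}\frac{\dim L(\xi)\,\dim L(\eta)}{d_\xi}\ \#\big\{\nu\in O(\widehat\xi,\widehat\eta)\ \big|\ r-a_{\xi,\eta}<|\nu|\le r\big\}.$$
The dimensions of the $L(\xi)$ are known (see \cite{Br}).

\begin{example}
Let $n\ge2$ and $r=s\ge n$. Take $\xi=((n),(n))$ and $\eta=(\emptyset,\emptyset)$. The diagram of $\widehat\xi$ has half-cups at $1,\dots,n-2$, a ray at $n-1$ and a cup at $n,n+1$. The diagram of $\widehat\eta$ has half-cups at $1,\dots,n$. So $a(\widehat\xi,\widehat\eta)=n-1$ and $a(\widehat\eta,\widehat\xi)=1$. A common orientation has $\times$ at $n$ and at an arbitrary subset of $\{1,\dots,n-2\}$. Hence $\eps_\eta S\eps_\xi=0$, whereas $\dim\eps_\eta C\eps_\xi$ is the coefficient of $t^r$ in
$$t^n(1+t)(1+t^2)\cdots(1+t^{n-2}).$$
\end{example}

\section{The stable double centralizer theorem}

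Our last result recovers $S_{r,s}$ from the walled Brauer superalgebras for all $n,r,s$. For $j\ge0$, the object $T_{r,s}$ is a summand of $T_{r+j,s+j}$. So we have a restriction homomorphism
$$\pi_j:C_{r+j,s+j}\longrightarrow C_{r,s},$$
which maps $S_{r+j,s+j}$ onto $S_{r,s}$.

\begin{lemma}\label{lem:bound}
If $\kappa(\la)=\kappa(\mu)=n$ and $a(\la,\mu)<\infty$, then $a(\la,\mu)+a(\mu,\la)\le n$.
\end{lemma}

\begin{proof}
Write $\rk(\la,\mu)=n+w$ with $w\ge1$, and take $M$ large. On the vertices $1,\dots,M$, the diagram $\ul\la\ol\mu$ has $M-n-w$ through lines and $2w$ lines which join a ray to the boundary. These lines cut the half-plane into $M-n+w+1$ regions. Every line crosses the axis, so every region contains one of the gaps $1,\dots,M+1$. The lower left and upper left regions are distinct, and they contain $a(\la,\mu)$ and $a(\mu,\la)$ gaps. Hence
$$a(\la,\mu)+a(\mu,\la)\le(M+1)-(M-n+w-1)=n+2-w.$$
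This suffices if $w\ge2$.

If $w=1$, the two corner regions border on the same third region. This region contains the gap immediately to the right of the last vertex of each of the two lines. So it contains at least two gaps, and the bound improves by one.
\end{proof}

\begin{theorem}\label{th:stable}
Let $n\ge1$ and $j\ge0$. The equality
$$\pi_j\big(\End_{B_{r+j,s+j}}(\T_{r+j,s+j})\big)=S_{r,s}$$
holds for all $r,s$ with $r+s>0$ if and only if $j\ge\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
Choose the idempotents $\eps_\xi$ in $S_{r+j,s+j}$. They restrict to primitive idempotents of $S_{r,s}$ if $|\xi|\le r$, and to zero otherwise. By Theorem \ref{th:main}(b), the equality holds if and only if $\pi_j$ kills every component $\eps_\eta C_{r+j,s+j}\eps_\xi$ with $|\xi|,|\eta|\le r$ and $a:=a_{\xi,\eta}<\infty$.

Under \eqref{eq:dual}, the transpose of $\pi_j$ on this component is the map
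$$(\A_{\le r}/\A_{\le r-a})(\widehat\xi,\widehat\eta)\longrightarrow(\A_{\le r+j}/\A_{\le r+j-a})(\widehat\xi,\widehat\eta)$$
induced by inclusion. Its rank is
\begin{equation}\label{eq:rank}
d_\xi\cdot\#\big\{\nu\in O(\widehat\xi,\widehat\eta)\ \big|\ r+j-a<|\nu|\le r\big\}.
\end{equation}
By Lemma \ref{lem:bound}, we have $a\le\lfloor n/2\rfloor$. So \eqref{eq:rank} is zero whenever $j\ge\lfloor n/2\rfloor$.

Conversely, suppose that $j<p:=\lfloor n/2\rfloor$, so that $n\ge2$. Consider the block in which the non-free vertices are those of $\{1,\dots,n+1\}\setminus\{p,p+1,n+1\}$, all labeled $>$. Define three weights in this block by their labels at $p,p+1,n+1$:
$$\la={\circ}\,{\circ}\,{\times},\qquad\mu={\times}\,{\times}\,{\circ},\qquad\nu={\circ}\,{\times}\,{\circ},$$
with $\circ$ at all later vertices. Then $\kappa(\la)=\kappa(\mu)=n$ and $O(\la,\mu)=\{\nu\}$. Moreover, $a(\la,\mu)=p$ and $a(\mu,\la)=n-p\ge p$. Take $\xi=\la^\flat$, $\eta=\mu^\flat$ and $(r,s)=(|\nu^+|,|\nu^-|)$. Then $a_{\xi,\eta}=p>j$, and \eqref{eq:rank} is nonzero.
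\end{proof}

\end{document}
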